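\documentstyle[aps]{revtex}

\begin{document}

\title{Fast Algorithms for Josephson Junction Arrays: An Exact ${\cal O}(N\sqrt{\ln N})$ Procedure for Any Number of Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every time step in the simulation of a Josephson junction array requires the solution of a discrete Poisson equation. We show that, after polynomial--time preprocessing, this equation can be solved exactly in ${\cal O}(N\sqrt{\ln N})$ arithmetic operations on any planar array of $N$ islands. The bound is independent of the number and positions of missing bonds, of the bus--bars and of the junction parameters. It improves on the ${\cal O}(N\ln N+nN)$ Green's function algorithm for $n$ missing bonds and on the ${\cal O}(N\ln N)$ of nested dissection. The procedure marches across the array and cuts slits wherever the march is obstructed. An auxiliary electrostatic energy selects the slits and bounds their total cost.
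\end{abstract}

\section{Introduction}
\label{sec:intro}

In the resistively and capacitively shunted junction model, the phases $\theta_i$ of a Josephson junction array (JJA) obey, in reduced units,
\begin{equation}
\sum_j\left[C_{ij}\ddot\theta_{ij}+R_{ij}^{-1}\dot\theta_{ij}+I_{ij}\sin\theta_{ij}\right]=I_i^{ext},
\qquad \theta_{ij}=\theta_i-\theta_j .
\end{equation}
An integrator must extract the highest time derivatives from these equations at every step. This means solving
\begin{equation}
\label{poisson}
(Ax)_i\equiv g_ix_i+\sum_j c_{ij}(x_i-x_j)=b_i .
\end{equation}
For underdamped junctions $x=\ddot\theta$ and $c_{ij}=C_{ij}$. For overdamped ones $x=\dot\theta$ and $c_{ij}=R_{ij}^{-1}$. We take $c_{ij}>0$ on the bonds that are present, and allow couplings $g_i\ge0$ to the ground. Drives, applied magnetic fields and noise enter through $b$. The matrix $A$ is fixed throughout a run, so the quantity of interest is the cost of each new $b$ once $A$ has been preprocessed.

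For a perfect rectangular array, Eikmans and van Himbergen \cite{Eikmans} reduced this cost to ${\cal O}(N\ln N)$ by Fourier transforms. Datta {\it et al.} \cite{Datta} extended their method to bus--bars, and to $n$ missing bonds at a cost ${\cal O}(N\ln N+nN)$.

Numerical analysis supplies better exact bounds. The perfect rectangle can be treated in ${\cal O}(N\ln\ln N)$ operations by Fourier analysis with cyclic reduction \cite{Swarz}. It can even be treated in ${\cal O}(N)$ by {\it marching} \cite{Bank}, in which each equation is solved in turn for one new unknown. The capacitance matrix method \cite{Buzbee} then gives ${\cal O}(N+n^2)$ for $n$ missing bonds. Wang, Xu and Zhou \cite{Wang} formulated marching for any sparse graph, at a cost ${\cal O}(N+k^2)$ if $k$ unknowns must be guessed to keep the march going. At a finite concentration of defects, however, $n$ and $k$ can both be of order $N$.

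For such arrays, and for planar arrays in general, the best exact bound known to us is the ${\cal O}(N\ln N)$ of nested dissection \cite{George,LRT}. Gaussian elimination cannot improve on it, since on the square lattice every elimination order produces at least of order $N\ln N$ nonzero entries \cite{HMR}. If an error $\epsilon$ is tolerated, preconditioned iteration costs ${\cal O}(N\ln\epsilon^{-1})$ \cite{Koutis,LPS}, which is again $N\ln N$ at $\epsilon=1/N$. Solvers based on low--rank compression \cite{Martinsson} are also approximate.

We prove the following result.

\medskip
\noindent{\bf Theorem.} {\it Let the bonds form a planar graph on $N\ge2$ islands, with arbitrary $c_{ij}>0$ and $g_i\ge0$. There is a fixed sequence of ${\cal O}(N\sqrt{\ln N})$ additions, subtractions and multiplications by stored constants which returns an exact solution of Eq.~(\ref{poisson}) for every $b$ in the range of $A$. The implied constant is absolute. The sequence and its constants can be found in polynomially many operations.}
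\medskip

The storage obeys the same bound. Like the other exact bounds above, this is a count of arithmetic operations. Rounding is discussed in Sec.~\ref{sec:summary}.

Several of our tools are classical. We write Kirchhoff's laws as discrete Cauchy--Riemann equations \cite{Duffin}, and use their relation to Kasteleyn matrices \cite{Kasteleyn,Kenyon}. Removing a slit is a rank--one instance of Kron's tearing \cite{Kron}. Our height functions are modelled on those of tilings \cite{Thurston}, and the final count is an energy increment argument of the kind familiar from Szemer\'edi's regularity lemma. What is new is the recursive decomposition along shortest paths and the bound on its cost.

Section~\ref{sec:march} describes the procedure for an arbitrary choice of slits. Section~\ref{sec:slits} shows how to choose them, and proves the theorem for $g=0$. Ground couplings and bus--bars are included in Sec.~\ref{sec:bus}, and defects in Sec.~\ref{sec:defects}. Section~\ref{sec:summary} discusses the scope of the result.

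\section{Marching on a Planar Array}
\label{sec:march}

\subsection{Preliminaries}
\label{sec:prelim}

Until Sec.~\ref{sec:bus} we set $g=0$. Connected components can be treated separately, so we assume that the array is connected and $\sum_ib_i=0$.

One sweep of a spanning tree gives bond currents $s_{ij}=-s_{ji}$ with $\sum_js_{ij}=b_i$. Equation~(\ref{poisson}) then says that $c_{ij}(x_i-x_j)-s_{ij}$ is divergence--free. A divergence--free current is a sum of currents around cycles, and each cycle lies within one biconnected block. We may therefore solve each block separately and match the solutions at the cut vertices by adding constants. A block consisting of one bond is trivial. These reductions cost ${\cal O}(N)$, and a planar graph has at most $3N$ bonds. It thus suffices to treat a biconnected plane array with $m\ge3$ bonds in ${\cal O}(m\sqrt{\ln m})$ operations.

Colour the islands black. Place a white vertex in each plaquette, including the exterior one, and join it by a {\it link} to every island on that plaquette. The links form a simple bipartite plane graph. Its faces, which we call {\it cells}, are quadrilaterals with four distinct corners, and there is one cell for each bond.

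A current in the plane is divergence--free exactly when it is the difference of mesh currents in the two adjoining plaquettes. Denote the mesh current at a white vertex $w$ by $x_w$. The problem becomes one equation for each cell $q$,
\begin{equation}
\label{cell}
c_{uu'}(x_u-x_{u'})+x_w-x_{w'}=s_{uu'},
\end{equation}
where $u,w,u',w'$ are the corners of $q$ in counterclockwise order, $u$ and $u'$ being black. Any three corner values determine the fourth. The complete system is solvable, and its solution is unique up to one constant on each colour.

\subsection{Lenses}
\label{sec:lens}

A {\it lens} is a connected simple bipartite plane graph whose bounded faces are cells, and whose outer boundary consists of two shortest paths between two vertices $a$ and $z$. Distances are counted in links within the lens. We call $a,z$ the {\it tips} and their distance $p$ the {\it length}. The {\it lower arc} $\beta$ is the path that has the cells on its left when followed from $a$ to $z$. The other path is the {\it upper arc} $\alpha$. The arcs may touch or share links.

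A lens is {\it prime} if its boundary is a simple cycle and $\alpha,\beta$ are its only shortest paths from $a$ to $z$. A single cell is a prime lens of length 2.

\medskip
\noindent{\bf (A)} {\it In any lens, Eqs.~(\ref{cell}) have exactly one solution for given sources $s$ and given values on the lower arc.}
\medskip

This is a relative of the positivity of circular minors \cite{CIM}; see Ref.~\cite{Adler} for initial value problems on general quadrilateral graphs. We give a direct proof.

A lens with $F$ cells has $2F+p$ links and hence, by Euler's formula, $F+p+1$ vertices. There are therefore $F$ unknowns and $F$ equations. We show that the determinant has a nonzero term, and that its terms cannot cancel.

Consider $X$ cells whose sides form a connected subgraph. Let $\ell_0$ be the length of its outer boundary walk, and $\ell_1,\ell_2,\dots$ the lengths of its bounded faces other than these cells. By Euler's formula its number of vertices is
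\[
1+X+\frac{\ell_0}{2}+\sum_{j\ge1}\left(\frac{\ell_j}{2}-1\right)\ \ge\ 1+X+\frac{\ell_0}{2}.
\]
Suppose that $r\ge1$ of these vertices lie on $\beta$. They all lie on the outer walk, and two of them are at distance at least $r-1$ because $\beta$ is a shortest path. Hence $\ell_0\ge2(r-1)$. The cells thus have at least $X$ corners off $\beta$, as they also do if $r=0$. Summing over components extends this to any set of cells. By Hall's theorem the cells can be matched to distinct unknown corners, which gives a nonzero term.

For the signs we use Kasteleyn's theorem \cite{Kasteleyn} in the following form. Suppose that the bipartite graph of the nonzero entries of a square matrix is drawn in the plane, and that every bounded face is a 4--cycle whose four entries have negative product. Then all nonzero terms of the determinant have the same sign.

To apply it, put a node in each cell and join it to the four corners. The bounded faces of this graph are 4--cycles, one around each link shared by two cells. Deleting the vertices of $\beta$ only merges faces with the outer face. In Eq.~(\ref{cell}), the two coefficients at the ends of a side have positive product if the side runs counterclockwise from black to white, and negative product otherwise. Two cells traverse their common side in opposite directions, so the product of the four entries is negative. This proves (A).

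To connect lenses with the array, choose one cell $q_0$ as the outer face. The other cells form a lens of length 2, whose tips are the black corners of $q_0$. Write its lower arc as $a,w,z$, and fix the two free constants by $x_a=x_w=0$.

We solve this lens with lower data $(0,0,0)$. We then add the multiple of the stored source--free solution with data $(0,0,1)$ that makes the equation of $q_0$ hold. Such a multiple exists, because by uniqueness the stored solution cannot satisfy the source--free equation of $q_0$. The correction costs ${\cal O}(m)$, so it remains to solve a lens.

\subsection{Splitting and Opening}
\label{sec:open}

Two operations reduce any lens to single cells. The first is {\it splitting}.

\medskip
\noindent{\bf (B)} {\it The cells of a lens can be partitioned into prime lenses $D_1,\dots,D_t$ with the following property. There are shortest paths $\beta=\gamma_0,\gamma_1,\dots,\gamma_t=\alpha$ such that $\gamma_j$ arises from $\gamma_{j-1}$ on replacing the lower arc of $D_j$ by its upper arc.}
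\medskip

We use induction on the number of cells, the case $\alpha=\beta$ being empty. A third shortest path, if one exists, divides the lens into two lenses with fewer cells. Suppose there is none. The two arcs reach any common vertex after the same number of steps. They can therefore differ along only one stretch between consecutive common vertices, for otherwise they could be mixed to give a third shortest path. That stretch bounds a prime lens, and (B) follows.

By (A) and (B), a lens can be solved by solving $D_1,\dots,D_t$ in order. If all of them are single cells, this is ordinary marching.

Now let $D$ be a prime lens with more than one cell. Its length is at least 2, and it has two further properties.

(i) No interior link joins two boundary vertices. The distances of its ends from $a$ would differ by one, so it would lie on a third shortest path.

(ii) Every boundary vertex $u$ other than a tip has an interior link. Otherwise one cell would contain both boundary links at $u$. Replacing $u$ by the opposite corner of that cell would give another shortest path. This would have to be the other arc, and $D$ would be a single cell.

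Choose a cell $q^+$ with a side on $\alpha$ and a cell $q^-$ with a side on $\beta$. Let $u^+$ be an end of the chosen side of $q^+$ which is not a tip. By (i) and (ii), the other side of $q^+$ at $u^+$ is an interior link leading to an interior vertex $v^+$. We {\it slit} this link. That is, we replace $u^+$ by two copies, both linked to $v^+$, each retaining the links on its own side of the slit. The upper arc now makes a detour through $v^+$.

In the same way we slit a side $u^-v^-$ of $q^-$, starting from the lower arc. The two slit links are distinct, although $v^+=v^-$ is possible. We call the result $D'$ the {\it opening} of $D$ at $(q^+,q^-)$. It has the same cells as $D$.

\medskip
\noindent{\bf (C)} {\it $D'$ is a lens of length $p+2$.}
\medskip

Both new arcs have length $p+2$. By parity, a shorter path from $a$ to $z$ would have length at most $p$. On closing the slits it would become a shortest path of $D$, hence $\alpha$ or $\beta$. This is impossible, because the two links of $\alpha$ at $u^+$ end at different copies of $u^+$, and likewise for $\beta$. This proves (C).

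We split the initial lens, open a piece that is not a single cell, split the result, and continue. Each opening uses up two interior links, of which there are at most $2m$ initially. The process therefore ends after at most $m$ openings. It produces a forest of prime lenses whose leaves are single cells. The children of $D$ are the pieces of $D'$.

\subsection{The Two--Pass Procedure}

Let $y$ be the data on the lower arc of an opened lens $D$. On the lower arc of $D'$ we give both copies of $u^-$ the prescribed value, and give $v^-$ a trial value $t$. By (A) this determines a solution on $D'$. The difference between its values at the two copies of $u^+$ is a linear function
\begin{equation}
\label{mismatch}
\rho=\rho_0(s)+\chi\cdot y+\kappa t .
\end{equation}
It is a solution on $D$ precisely when $\rho=0$. We have $\kappa\ne0$, since otherwise $s=0$, $y=0$, $t=1$ would contradict uniqueness on $D$.

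We store $1/\kappa$, the vector $\chi$, and the vector $\xi$ of upper--arc values produced on $D'$ by $s=0$, $y=0$, $t=1$. These are ${\cal O}(p)$ numbers. The functional $\rho_0$ is not stored.

The {\it first pass} on $D$ takes lower data $y$ and returns the corresponding values on the upper arc. On a single cell it solves Eq.~(\ref{cell}). On an opened lens it does the following.
\begin{enumerate}
\item Set $t=0$ and run the first pass on the children, in the order (B).
\item Read off $\rho$ from the upper arc of $D'$, and put $t_1=-\rho/\kappa$.
\item Add $t_1\xi$ to the upper--arc values and return them. Keep $y$ and $t_1$.
\end{enumerate}
Interior values are not corrected in this pass.

The {\it second pass} on $D$ takes lower data $y'$, which may differ from $y$, and returns the entire solution for the same sources. On a single cell it again solves Eq.~(\ref{cell}). On an opened lens it puts
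\begin{equation}
t=t_1-\chi\cdot(y'-y)/\kappa ,
\end{equation}
which makes Eq.~(\ref{mismatch}) vanish for the data $y'$. It then runs the second pass on the children in order.

Both passes are correct by induction from the leaves. We run the first pass through the pieces of the initial lens, and then the second. Each lens in the forest is visited once in each pass, so the number of operations is
\begin{equation}
\label{cost}
{\cal O}(m+S),\qquad S=\sum_{D\ {\rm opened}}p(D).
\end{equation}
It remains to choose the openings so that $S$ is small. This is a question about the graph alone.

\section{The Choice of Slits}
\label{sec:slits}

\subsection{An Electrostatic Energy}

Let $D$ be a prime lens of length $p$. A {\it field} $\eta$ assigns a number $\eta(q,e)\in[-1,1]$ to every side $e$ of every cell $q$. We think of it as the flux out of $q$ through $e$, and impose two conditions:
\begin{itemize}
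\item $\eta(q,e)=-\eta(q',e)$ if the cells $q,q'$ share the interior link $e$;
\item $\eta=+1$ on the sides along the lower arc, and $\eta=-1$ on those along the upper arc.
\end{itemize}
For each interior link we fix an order $q,q'$ of its two cells. We write $\eta_e=\eta(q,e)$, and $\nabla_e\psi=\psi(q)-\psi(q')$ for a function $\psi$ on the cells. Sums over $e$ alone run over the interior links.

The {\it charge} $\sigma_\eta(q)$ is the sum of $\eta(q,e)$ over the four sides of $q$. The {\it energy} of the field is
\[
\frac12\sum_{q,e}\eta(q,e)^2=p+\sum_e\eta_e^2 .
\]
Summation by parts gives, for any $\psi$,
\begin{equation}
\label{parts}
\sum_q\psi(q)\sigma_\eta(q)=\sum_e\eta_e\nabla_e\psi+\sum_{\rm lower}\psi-\sum_{\rm upper}\psi .
\end{equation}
The last two sums run over the $p$ sides on each arc, with $\psi$ evaluated on the adjoining cell.

Charge--free fields exist. One is given by the increments of the distance from $a$, taken counterclockwise around each cell. From now on $\eta$ denotes the charge--free field of least energy, and $E=E(D)$ is its energy. Clearly $E$ is positive and at most twice the number of cells.

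This is a convex minimisation with linear constraints, so the conditions $\sigma_\eta(q)=0$ have Lagrange multipliers $2\phi(q)$. We fix one choice of this {\it potential} $\phi$, and put
\[
H=\max\phi-\min\phi .
\]
Each $\eta_e$ minimises $\tau^2-2\tau\nabla_e\phi$ over $\tau\in[-1,1]$. Thus $\eta_e$ is the point of $[-1,1]$ nearest to $\nabla_e\phi$. It has the sign of $\nabla_e\phi$, and $\eta_e^2\le\eta_e\nabla_e\phi$. Also $(\nabla_e\phi-\eta_e)(\tau-\eta_e)\le0$ for $|\tau|\le1$, whence
\begin{equation}
\label{convex}
\tau^2-\eta_e^2\ \ge\ (\tau-\eta_e)^2+2(\tau-\eta_e)\nabla_e\phi .
\end{equation}
Taking $\psi=\phi$ in Eq.~(\ref{parts}) gives $\sum_e\eta_e\nabla_e\phi\le pH$. Therefore
\begin{equation}
\label{EH}
E\le p(H+1).
\end{equation}

\medskip
\noindent{\bf (D)} {\it The potential attains its maximum at a cell with a side on the upper arc, and its minimum at a cell with a side on the lower arc.}
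\medskip

Suppose that the set of maximising cells had no side on the upper arc. It would then be a proper subset of the cells, and would border the others along at least one link. The outward flux is positive through every such link and through every side on the lower arc. The set would thus carry positive charge, which is impossible. The argument for the minimum is symmetric.

\subsection{The Energy Gained by Opening}

Starting from $D$, perform $k$ openings. Each acts on one of the current pieces and is followed by a splitting. Let the $i$th be made at $(q_i^+,q_i^-)$. Let $\Delta E$ be the sum of the energies of the final prime pieces, minus $E(D)$.

We assemble the minimising fields of the final pieces and compare the result with $\eta$. Under splitting and opening, a side that lies on an upper or a lower arc remains on an arc of the same kind. The boundary conditions of $D$ are therefore satisfied. An interior link exposed by a splitting is an upper side of one cell and a lower side of the other, so the assembled field is antisymmetric there.

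Antisymmetry fails only on the slits. Both sides of an upper slit carry $-1$, and both sides of a lower slit carry $+1$. On the $i$th upper slit we reverse the sign on the side belonging to $q_i^+$. On the $i$th lower slit we do the same for $q_i^-$. This leaves the energy unchanged. We obtain a field $\zeta$ on $D$, of energy $E+\Delta E$, to which each opening contributes a charge $+2$ at $q_i^+$ and $-2$ at $q_i^-$.

Subtracting Eq.~(\ref{parts}) for $\eta$ from the same equation for $\zeta$ gives
\begin{equation}
\label{charges}
\sum_e(\zeta_e-\eta_e)\nabla_e\psi=2\sum_{i=1}^k\left[\psi(q_i^+)-\psi(q_i^-)\right].
\end{equation}
Put $\tau=\zeta_e$ in Eq.~(\ref{convex}), sum over $e$, and use Eq.~(\ref{charges}) with $\psi=\phi$. The result is
\begin{equation}
\label{gain}
\Delta E\ \ge\ 4\sum_{i=1}^k\left[\phi(q_i^+)-\phi(q_i^-)\right]+\sum_e(\zeta_e-\eta_e)^2 .
\end{equation}
The first term is the interaction of the new charges with the old potential, and the second plays the role of their self--energy.

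By (D), a single opening can be made at a maximum and a minimum of $\phi$. It yields
\begin{equation}
\label{single}
\Delta E\ge4H .
\end{equation}

When $H$ is small we use the self--energy instead, which grows as $k^2$ if like charges are kept towards the same end of $D$. To {\it twist} a piece means to open it with $q^+$ on the last link of its upper arc and $q^-$ on the first link of its lower arc.

\medskip
\noindent{\bf (E)} {\it If $k\le p/8$, and all $k$ openings are twists of pieces longer than $p/2$, then}
\begin{equation}
\label{twist}
\Delta E\ \ge\ \frac{k^2p^2}{32E}-4kH .
\end{equation}

To prove this we construct a test function for Eq.~(\ref{charges}). Since $\eta$ is charge--free and $D$ is a disc, the numbers $\eta(q,e)$ are the counterclockwise increments of a height function $f$ on the vertices. It satisfies $f(z)-f(a)=p$, and changes by at most 1 along each link. Copies of a vertex inherit its height. Let $\psi(q)$ be the least height of a corner of $q$.

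The spread $o_q$ of the four corner heights is at most half the sum of $|\eta(q,e)|$ over the sides of $q$. Hence $o_q\le2$, and by the Cauchy--Schwarz inequality $\sum_qo_q^2\le2E$. Adjacent cells share a corner, so $|\nabla_e\psi|\le\max(o_q,o_{q'})$. It follows that
\begin{equation}
\label{test}
\sum_e(\nabla_e\psi)^2\le4\sum_qo_q^2\le8E .
\end{equation}

For a piece with tips $a',z'$ and length $p'$, consider the quantity $p'-[f(z')-f(a')]$. It vanishes for $D$, and an opening raises it by 2. It equals the sum, along any shortest path between the tips, of the non--negative terms $1-(\mbox{increment of }f)$. A splitting cannot raise it, since the arcs of each new piece are parts of such paths. For the piece on which the $i$th twist acts, it is therefore at most $2(i-1)$.

The cell $q_i^+$ has the corner $z'$, and $q_i^-$ has the corner $a'$. Consequently
\[
\psi(q_i^+)-\psi(q_i^-)\ \ge\ f(z')-2-f(a')\ \ge\ p'-2i\ \ge\ p/4 .
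\]
The right side of Eq.~(\ref{charges}) is thus at least $kp/2$. The Cauchy--Schwarz inequality and Eq.~(\ref{test}) give
\[
\sum_e(\zeta_e-\eta_e)^2\ge \frac{(kp/2)^2}{8E}.
\]
The first term of Eq.~(\ref{gain}) is at least $-4kH$. This proves (E).

\subsection{The ${\cal O}(N\sqrt{\ln N})$ Count}

A series of twists may stop early because no long piece remains. To give credit for this, we weight the energy in favour of short lenses. Put
\begin{equation}
M=\left\lceil\sqrt{\ln 4m}\,\right\rceil\ge2,\qquad
\lambda=\frac1{64M}\le\frac1{128},\qquad
\omega(p)=2-\frac{\ln p}{M^2}.
\end{equation}
The weight $\omega$ is decreasing, and lies in $[1,2]$ for $1\le p\le4m$. A prime lens has $2p$ boundary sides, so $p\le2m$. All the arguments of $\omega$ used below are therefore in this range. Let $Z$ be the sum of $E(D)\,\omega(p(D))$ over all current prime pieces. At all times
\begin{equation}
\label{Zbound}
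0\le Z\le4m .
\end{equation}

The openings are made in {\it rounds}. A round starts from any current piece $D$ that is not a single cell. Let $p,E,H$ be its parameters.
\begin{itemize}
\item If $H+1\ge\lambda p$, open $D$ once, at a maximum and a minimum of $\phi$, and split.
\item If $H+1<\lambda p$, put $K=\lceil256\lambda E/p\rceil$. Twist $D$ and split. Keep twisting and splitting its descendants of length greater than $p/2$, until $K$ twists have been made or no such descendant remains.
\end{itemize}
In the second case $p>128$, so a piece longer than $p/2$ is never a single cell. Equation~(\ref{EH}) gives $E/p<\lambda p$, and hence
\[
K\le256\lambda^2p+1\le p/8 .
\]
Statement (E) therefore applies to every round of the second kind.

We now show that a round with $k$ openings changes $Z$ by
\begin{equation}
\label{round}
\Delta Z\ \ge\ k\,(3\lambda p-4).
\end{equation}
There are three cases.

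{\it A round of the first kind.} Here $k=1$, and the new pieces have length at most $p+2$. By Eqs.~(\ref{single}) and (\ref{EH}),
\begin{eqnarray*}
\Delta Z&\ge&(E+4H)\,\omega(p+2)-E\,\omega(p)\ \ge\ 4H-\frac{2E}{M^2p}\\
&\ge&4H-(H+1)\ \ge\ 3\lambda p-4 .
\end{eqnarray*}

{\it A round of the second kind with $k=K$.} Here $k\ge256\lambda E/p$ and $H<\lambda p$. Equation~(\ref{twist}) gives $\Delta E\ge8k\lambda p-4k\lambda p$. The new pieces have length at most $p+2k$, so
\[
\Delta Z\ \ge\ (E+4k\lambda p)\,\omega(p+2k)-E\,\omega(p)
\ \ge\ 4k\lambda p-\frac{2kE}{M^2p}\ \ge\ 3k\lambda p .
\]

{\it A round of the second kind with $k<K$.} All the new pieces have length at most $p/2$, and $\Delta E\ge-4k\lambda p$. Since $k<256\lambda E/p$ and $M^{-2}=4096\lambda^2$, we have $E/M^2>16k\lambda p$. Thus
\begin{eqnarray*}
\Delta Z&\ge&(E-4k\lambda p)\,\omega(p/2)-E\,\omega(p)\ \ge\ \frac{E\ln2}{M^2}-8k\lambda p\\
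&\ge&(16\ln2-8)\,k\lambda p\ \ge\ 3k\lambda p .
\end{eqnarray*}
This proves Eq.~(\ref{round}).

Sum Eq.~(\ref{round}) over all rounds. The total change in $Z$ is at most $4m$ by Eq.~(\ref{Zbound}), and there are at most $m$ openings. Hence $3\lambda\sum kp\le8m$. Every piece opened during a round has length at most $5p/4$, so
\begin{equation}
\label{final}
S\ \le\ \frac54\cdot\frac{8m}{3\lambda}\ <\ 214\,m\left\lceil\sqrt{\ln4m}\,\right\rceil .
\end{equation}
Together with Eq.~(\ref{cost}) and Sec.~\ref{sec:prelim}, this gives the operation count of the theorem for $g=0$.

The preprocessing consists of at most $m$ rounds. Each needs shortest path searches and the solution, with multipliers, of one convex quadratic program with bounded integer data. This takes polynomial time \cite{KTK}. The constants $\chi,\kappa,\xi$ are then found by Gaussian elimination on each opened lens. They are rational functions of the couplings. If the junction parameters are changed, the forest can be kept and only the constants need be recomputed.

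\section{Inclusion of Bus--bars and Ground Couplings}
\label{sec:bus}

Consider a connected array in which some $g_i>0$. We reduce it to the previous case by the standard ground--state, or Doob, transformation.

The matrix $A$ is positive definite and irreducible, with non--positive entries off the diagonal. Its inverse is therefore entrywise positive. Let $e_1$ be the unit vector at island 1. We store $h=A^{-1}e_1$ and put $P={\rm diag}(h)$. The off--diagonal entries of $PAP$ are $-c_{ij}h_ih_j$, and its row sums form the vector $PAh=h_1e_1$. Hence
\begin{equation}
PAP=A'+h_1e_1e_1^T ,
\end{equation}
where $A'$ has the same bonds as $A$, positive couplings $c_{ij}h_ih_j$, and no ground terms.

Write $x=Py$ and sum the equations $PAPy=Pb$. We find
\begin{equation}
h_1y_1=h\cdot b,\qquad A'y=Pb-(h\cdot b)\,e_1 .
\end{equation}
The second equation has a right side of zero sum, and is solved by the procedure above. The first fixes the additive constant. The extra cost is ${\cal O}(N)$, and the proof of the theorem is complete.

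A bus--bar held at zero voltage is now handled by deleting its islands and adding the coupling of each adjoining bond to the $g_i$ of the surviving end. This covers the single and double bus--bars of Ref.~\cite{Datta}, and indeed any number of grounded bars of any shape. A floating bus--bar merges its islands into one. The array stays planar provided the floating bars cross neither a junction nor one another, and the theorem places no restriction on coordination numbers.

\section{Defects}
\label{sec:defects}

Removing bonds or islands preserves planarity. The cost per step is therefore ${\cal O}(N\sqrt{\ln N})$ for every pattern of defects, including defects that share sites, large holes and percolation clusters. The underlying lattice may be square, triangular, honeycomb or irregular.

Added bonds may destroy planarity. Suppose that the array becomes planar when $r$ bonds are removed. We may assume that their removal disconnects no component, since a bond between two planar components can be restored without creating a crossing. In each ungrounded component we set $g_i=1$ at one island. For $b$ in the range of the original matrix, this only fixes the gauge.

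Then $A=A_0+BCB^T$, where $A_0$ is planar and positive definite. The matrix $C$ is the diagonal matrix of the $r$ couplings, and each column of $B$ has the two nonzero entries $\pm1$. The capacitance matrix formula \cite{Buzbee} reads
\begin{equation}
A^{-1}b=A_0^{-1}\left(b-BWB^TA_0^{-1}b\right),\qquad
W=\left(C^{-1}+B^TA_0^{-1}B\right)^{-1}.
\end{equation}
With $W$ stored, the cost is ${\cal O}(N\sqrt{\ln N}+r^2)$. The bound of the theorem thus survives ${\cal O}(\sqrt N)$ arbitrary extra bonds. In particular it holds for doubly periodic rectangular arrays with any defects, because removing at most $\sqrt N$ bonds turns the torus into a cylinder, which is planar.

\section{Summary and Discussion}
\label{sec:summary}

We have shown that the linear problem in each time step of a planar JJA can be solved exactly in ${\cal O}(N\sqrt{\ln N})$ operations. This is asymptotically below the bound of Ref.~\cite{Datta} for every $n$. For general planar arrays, including lattices with a finite concentration of missing bonds, it improves on nested dissection by a factor $\sqrt{\ln N}$ in both operations and storage. For a rectangle with $n={\cal O}(N^{1/2}\ln^{1/4}N)$ missing bonds, the known ${\cal O}(N+n^2)$ method remains at least as good. The lower bound of Ref.~\cite{HMR} does not apply here, since no triangular factorisation of $A$ is used during a step.

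The result concerns asymptotic arithmetic complexity. The constant in Eq.~(\ref{final}) is large and has not been optimised, and we report no implementation. Marching methods can also amplify rounding errors exponentially in the distance marched \cite{Bank}, and we make no claim of stability at fixed floating--point precision. For rational couplings all the stored constants are rational. The procedure can then be run without rounding, either over the rationals or modulo any prime that divides none of the denominators.

The square root arises from a balance. The openings paid for by a rise in energy have total length ${\cal O}(N/\lambda)$, while those paid for by halving the length of a lens contribute ${\cal O}(\lambda N\ln N)$. We do not know whether every planar array admits an exact ${\cal O}(N)$ procedure.

\end{document}
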